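\documentclass[12pt]{amsart}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Thrm}{Theorem}[section]
\newtheorem{Cor}[Thrm]{Corollary}
\newtheorem{Lem}[Thrm]{Lemma}
\newtheorem{Prop}[Thrm]{Proposition}
\newtheorem{Def}[Thrm]{Definition}
\newtheorem{Not}[Thrm]{Notation}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Pic}{\operatorname{Pic}}

\begin{document}

\title{The weighted dimension and the index of $2$-Fano manifolds}
\author{Claude}
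\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sharp lower bound for the index of a $2$-Fano manifold of Picard rank $1$ covered by lines. With the single exception of $G_2/P_2$, its dimension $n$ and index $i$ satisfy $n\leq i(i-1)/2$, and equality holds exactly for Lagrangian Grassmannians. This follows from a finer inequality for the weighted dimension, an invariant of the distribution spanned by minimal rational curves. We classify the manifolds for which the finer inequality is an equality. They form six infinite series of rational homogeneous spaces, together with ten spaces of exceptional type.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A complex projective manifold $X$ is \emph{$2$-Fano} if $-K_X$ is ample and $\ch_2(X)\cdot S>0$ for every surface $S\subset X$. De Jong and Starr introduced this condition in their search for a higher analogue of rational connectedness \cite{dJS06,dJS07}. It has turned out to be very restrictive. There are classifications of $2$-Fano manifolds of index at least $\dim X-2$ \cite{AC13} and, in Picard rank $1$, of those that are homogeneous \cite{ABC22} or horospherical \cite{AC23}. In \cite{ABC23}, Araujo, Beheshti, Castravet, Jabbusch, Makarova, Mazzon and Viswanathan study the toric case through the degree of minimal rational curves. They point out two features common to all known $2$-Fano manifolds: the Picard rank is $1$, and the index is large.

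This paper is about the second feature. For a Fano manifold of Picard rank $1$, the index gives no bound on the dimension: a hypersurface of degree $n$ in $\PP^{n+1}$ has index $2$ and is covered by lines. We show that positivity of $\ch_2$ does give a bound, and we find the optimal one. A \emph{line} is a rational curve of degree $1$ with respect to the ample generator of $\Pic(X)$.

\begin{Thrm}\label{thm:index}
Let $X$ be a $2$-Fano manifold of dimension $n\geq 2$, Picard rank $1$ and index $i$, covered by lines. Then either $X\simeq G_2/P_2$, in which case $(n,i)=(5,3)$, or
\[
n\leq \frac{i(i-1)}{2}.
\]
Equality holds if and only if $X$ is the Lagrangian Grassmannian $LG(i-1,2i-2)$.
\end{Thrm}

To our knowledge, no bound for $n$ in terms of $i$ was previously known, and all known $2$-Fano manifolds satisfy the hypotheses of the theorem.

Our starting point is the work of Araujo and Castravet \cite{AC12}. Let $\cK$ be a minimal dominating family of rational curves on $X$, and let $H_x$ be the space of its members through a general point $x$. They show that the components of $H_x$ are Fano manifolds with very positive anticanonical class. This does not directly bound $\dim X$, because the tangent directions of these curves may span a distribution $\cD\subset T_X$ of small rank. To account for the missing directions, we consider the filtration $\cD=\cD^1\subset \cD^2\subset\cdots$ of $T_X$ by iterated Lie brackets, and the \emph{weighted dimension}
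\[
\delta(X,\cK)=\sum_{k\geq 1}k\,r_k\ \geq\ \dim X,\qquad r_k=\rk \cD^k/\cD^{k-1}.
\]
We measure the positivity of $\ch_2(X)$ by a number $a$ (Notation~\ref{not:a}). If $\cK$ is a family of lines and $2\ch_2(X)$ is a multiple of the square of the ample generator, then $a$ is the coefficient.

\begin{Thrm}\label{thm:ineq}
Let $X$ be a $2$-Fano manifold of dimension at least $2$ and Picard rank $1$. Let $\cK$ be a minimal dominating family of rational curves of anticanonical degree $l$. Assume that $\cK$ is unsplit, or that $H_x$ is connected. Then $l\geq 3$ and
\begin{equation}\label{eq:main}
\delta(X,\cK)\leq \frac{l\,(l-2+a)}{2a}.
\end{equation}
In particular, $\dim X\leq \max\{5,\ l(l-1)/2\}$.
\end{Thrm}

\begin{Thrm}\label{thm:equality}
In Theorem~\ref{thm:ineq}, equality holds in \eqref{eq:main} if and only if $X$ is one of the rational homogeneous spaces in Table~\ref{table}.
\end{Thrm}

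\begin{table}[ht]
\centering\small
\begin{tabular}{|l||c|c|l|l|}
\hline
$X$ & $l$ & $a$ & $H_x$ & $(r_1,r_2,\dots)$\\ \hline\hline
$\PP^n$, $n\geq2$ & $n+1$ & $n+1$ & $\PP^{n-1}$ & $(n)$\\
$Q^n$, $n\geq5$ & $n$ & $n-2$ & $Q^{n-2}$ & $(n)$\\
$G(k,2k)$, $k\geq2$ & $2k$ & $2$ & $\PP^{k-1}\times\PP^{k-1}$ & $(k^2)$\\
$LG(k,2k)$, $k\geq2$ & $k+1$ & $1$ & $(\PP^{k-1},\cO(2))$ & $(k(k+1)/2)$\\
$OG_+(k,2k)$, $k\geq5$ & $2k-2$ & $4$ & $G(2,k)$ & $(k(k-1)/2)$\\
$OG(k,3k+2)$, $k\geq2$ & $2k+1$ & $1$ & $\PP^{k-1}\times Q^k$ & $(k(k+2),\,k(k-1)/2)$\\ \hline
$G_2/P_2$ & $3$ & $1/3$ & $(\PP^1,\cO(3))$ & $(4,1)$\\
$F_4/P_1$ & $8$ & $2$ & $LG(3,6)$ & $(14,1)$\\
$E_6/P_1$ & $12$ & $6$ & $OG_+(5,10)$ & $(16)$\\
$E_6/P_2$ & $11$ & $3$ & $G(3,6)$ & $(20,1)$\\
$E_7/P_1$ & $17$ & $5$ & $OG_+(6,12)$ & $(32,1)$\\
$E_7/P_2$ & $14$ & $2$ & $G(3,7)$ & $(35,7)$\\
$E_7/P_7$ & $18$ & $8$ & $E_6/P_1$ & $(27)$\\
$E_8/P_1$ & $23$ & $3$ & $OG_+(7,14)$ & $(64,14)$\\
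$E_8/P_2$ & $17$ & $1$ & $G(3,8)$ & $(56,28,8)$\\
$E_8/P_8$ & $29$ & $9$ & $E_7/P_7$ & $(56,1)$\\ \hline
\end{tabular}
\medskip
\caption{The $2$-Fano manifolds of maximal weighted dimension, in Bourbaki's numbering. Unless indicated, $H_x$ carries its minimal polarization.}\label{table}
\end{table}

\begin{Cor}\label{cor}
For each $i$, the $2$-Fano manifolds of Picard rank $1$ and index $i$ that are covered by lines form finitely many deformation families. Those of dimension at least $2$ and index at most $4$ are $\PP^2$, $\PP^3$, $Q^3$, $Q^4$, $LG(3,6)$ and $G_2/P_2$.
\end{Cor}

The strategy is to bound from below the slope of every quotient of $\cD$. The universal family of $\cK$ has two fibrations, one by rational curves and one by the varieties $H_x$. We filter the dual of the quotient by vanishing order along $H_x$, and restrict this one filtration to both kinds of fibers. On a rational curve, it shows that the slope is at least $2$ minus the average vanishing order. On $H_x$, it gives a Pl\"ucker type inequality showing that this average is at most $2-2a/(l-2+a)$. Slopes add up under Lie brackets, and \eqref{eq:main} follows.

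We do not settle whether every $2$-Fano manifold has Picard rank $1$. Nor do we know whether the assumption on $\cK$ in Theorem~\ref{thm:ineq} is automatic.

\medskip
In Section~\ref{sec:background}, we recall the theory of minimal rational curves and define the weighted dimension. In Section~\ref{sec:unsplit}, we show that $H_x$ is connected when $\cK$ is unsplit. Section~\ref{sec:proof} contains the proof of Theorem~\ref{thm:ineq}. In Section~\ref{sec:equality}, we prove Theorem~\ref{thm:equality} and deduce Theorem~\ref{thm:index} and Corollary~\ref{cor}.

\section{Minimal rational curves}\label{sec:background}

\subsection{Notation and background}
We work over $\mathbb{C}$, and $\PP(V)$ is the space of lines in $V$. General references are \cite{Kol96} and \cite{Hwa01}.

Let $X$ be a Fano manifold of dimension $n$. A \emph{minimal dominating family} is an irreducible component $\cK$ of $\operatorname{RatCurves}^n(X)$ whose members through a general point form a nonempty proper scheme. It is \emph{unsplit} if it is itself proper; for example, families of lines are unsplit. The universal family is a $\PP^1$-bundle $\pi\colon\cU\to\cK$ with an evaluation morphism $\ev\colon\cU\to X$, which is smooth along free curves. A general member $\ell$ avoids any given subset of codimension $2$, and is \emph{standard}:
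\[
T_X|_\ell\simeq \cO(2)\oplus\cO(1)^{d}\oplus\cO^{n-d-1},\qquad l=-K_X\cdot\ell=d+2 .
\]
Here and below, restriction to a curve means pullback to its normalization.

For general $x\in X$, the fiber $H_x=\ev^{-1}(x)$ is smooth and projective, of pure dimension $d$. The tangent map $\tau\colon H_x\to\PP(T_xX)$ is a finite morphism \cite{Keb02}, birational onto its image \cite{HM04}. We set $L=\tau^*\cO(1)=\Omega_\pi|_{H_x}$. At a standard curve, $\tau$ is an immersion, and the affine tangent space of the corresponding branch of $\tau(H_x)$ is the fiber at $x$ of $\cO(2)\oplus\cO(1)^d$ \cite{Hwa01}.

When $\rho(X)=1$, we define the slope of a torsion-free sheaf by $\mu(\cF)=c_1(\cF)\cdot\ell/\rk\cF$. This is proportional to the usual slope. We use freely that $\mu_{\min}$ and $\mu_{\max}$ are additive in tensor products modulo torsion.

\subsection{The weighted dimension}
Assume that $\rho(X)=1$. The following observation goes back to Hwang and Mok; see \cite{Hwa01}.

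\begin{Lem}\label{lem:foliation}
If a foliation $\cF\subseteq T_X$ is tangent to a general member of $\cK$, then $\cF=T_X$.
\end{Lem}

\begin{proof}
A general $\ell$ avoids the singular locus of $\cF$, so the Bott connection gives a holomorphic connection on $(T_X/\cF)|_\ell$. Hence $\det(T_X/\cF)$ has degree $0$, and is trivial. This yields a nonzero holomorphic form of degree $\rk T_X/\cF$. On a Fano manifold, that degree must be $0$.
\end{proof}

Let $\cD\subseteq T_X$ be the saturated subsheaf whose general fiber $\cD_x$ is the linear span of $\tau(H_x)$. Set $\cD^0=0$ and $\cD^1=\cD$, and let $\cD^{k+1}$ be the saturation of $\cD^k+[\cD,\cD^k]$. For $k\geq1$, the bracket induces $\cO_X$-linear, generically surjective maps
\begin{equation}\label{eq:bracket}
\cD\otimes(\cD^k/\cD^{k-1})\to\cD^{k+1}/\cD^k .
\end{equation}
The sequence $\cD^k$ stabilizes at a foliation, which is $T_X$ by Lemma~\ref{lem:foliation}.

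\begin{Def}
Set $r_k=\rk\cD^k/\cD^{k-1}$. The \emph{weighted dimension} of $(X,\cK)$ is $\delta(X,\cK)=\sum_k k\,r_k$.
\end{Def}

In sub-Riemannian geometry, this sum is known as the homogeneous dimension. We have $\delta(X,\cK)\geq n$, with equality exactly when $\cD=T_X$.

\subsection{Minimal rational curves on $2$-Fano manifolds}

\begin{Prop}(\cite[Proposition 1.3, Theorem 1.4]{AC12})\label{prop:AC}
Let $X$ be $2$-Fano, and let $H$ be a component of $H_x$. Then
\begin{equation}\label{eq:AC}
-K_H=\pi_*\ev^*\ch_2(X)+\tfrac d2L ,
\end{equation}
and $-2K_H-dL$ is ample. If $\rho(H)>1$, then for some $m\geq1$ the pair $(H,L)$ is one of the following:
\begin{enumerate}
\item[(a)] $(\PP^m\times\PP^m,\cO(1,1))$;
\item[(b)] $(\PP^{m+1}\times\PP^m,\cO(1,1))$;
\item[(c)] the blowup of $\PP^{2m+1}$ along a linear $\PP^{m-1}$, with $L=2h-E$, where $h$ is the hyperplane class and $E$ is the exceptional divisor;
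\item[(d)] $(\PP^m\times Q^{m+1},\cO(1,1))$;
\item[(e)] a smooth divisor of type $(1,1)$ in $\PP^{m+1}\times\PP^{m+1}$, with $L=\cO(1,1)$.
\end{enumerate}
\end{Prop}

If $\rho(H)=1$, the Kobayashi--Ochiai theorem shows that either $\Pic(H)=\ZZ L$, or $(H,L)$ is $(\PP^d,\cO(2))$ or $(\PP^1,\cO(3))$.

\begin{Not}\label{not:a}
Assume that $d\geq1$. Let $a$ be the largest real number such that $2\pi_*\ev^*\ch_2(X)-aL$ is nef on $H$, and set $\iota=(d+a)/2$. Then $-K_H=\iota L$, except in case (b), where $\iota=m+1$. Inspecting the cases, we see that $a$ is a positive integer, except that $a=1/3$ for $(\PP^1,\cO(3))$.
\end{Not}

\section{Unsplit families on $2$-Fano manifolds}\label{sec:unsplit}

In this section, $X$ is a $2$-Fano manifold and $\cK$ is an unsplit dominating family. We reduce the first alternative in Theorem~\ref{thm:ineq} to the second.

\begin{Prop}\label{prop:connected}
For general $x\in X$, the variety $H_x$ is connected.
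\end{Prop}

Let $\cU\to X'\xrightarrow{\nu}X$ be the Stein factorization of $\ev$. Choose a dense open set $X^\circ\subset X$ such that, for $y\in X^\circ$, all curves in $H_y$ are free and all components of $H_y$ are Fano manifolds or points. The set $\nu^{-1}(y)$ is then the set of components of $H_y$.

A member $c\colon\PP^1\to X$ of $\cK$, viewed as a fiber of $\pi$, has a \emph{canonical lift} $c^\natural\colon\PP^1\to X'$. If $c$ is free, then $\nu$ is \'etale along $c^\natural$. Indeed, $\ev$ is smooth along that fiber, so $\nu$ has an analytic local section through each point of $c^\natural(\PP^1)$, and $X'$ is normal.

Set $A=-K_X/l$ and $\psi=c_1(\Omega_\pi)$. A morphism $s\colon B\to\cU$ from a smooth projective curve gives a ruled surface $S=B\times_\cK\cU$, with a section $\sigma$ and a morphism $f\colon S\to X$. If $F$ denotes a fiber, then
\begin{equation}\label{eq:ruled}
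\sigma^2=-\psi\cdot s,\qquad f^*A\equiv\sigma+(f^*A\cdot\sigma+\psi\cdot s)F,\qquad (f^*A)^2=2f^*A\cdot\sigma+\psi\cdot s .
\end{equation}
Thus $\psi+2\ev^*A$ is numerically the pullback of the Chow polarization $\pi_*\ev^*A^2$ of $\cK$. In particular, $\psi$ is $\ev$-ample.

\begin{Lem}\label{lem:lift}
If a member $c$ of $\cK$ meets $X^\circ$, then $c^\natural$ is its only lift to $X'$.
\end{Lem}

\begin{proof}
Let $c'$ be a lift. The general fiber of $Z=\PP^1\times_{c',X'}\cU\to\PP^1$ is rationally connected, so there is a section \cite{GHS03}. Every section $s$ has $\psi\cdot s\geq-2$ by \eqref{eq:ruled}. Choose $s$ with $k=\psi\cdot s$ minimal.

Suppose that $k\geq0$. Then $S$ is the Hirzebruch surface $\mathbb{F}_k$, with $-K_S=2\sigma+(k+2)F$, and $f$ is generically finite. Fix a general fiber $F$, lying over $t_0\in\PP^1$, and set $\mathcal{E}=f^*T_X(-\sigma-F)$. General fibers are free curves, so $H^2(S,\mathcal{E})=0$. By Riemann--Roch,
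\[
h^0(\mathcal{E})-h^1(\mathcal{E})=\ch_2(X)\cdot f_*S+\frac{kl}{2}>k .
\]
Hence the deformations of $f$ that agree with $f$ on $\sigma\cup F$ form a space of dimension greater than $k$ \cite[Section 2.3]{Deb01}. Each small deformation defines a section of $Z$ of $\psi$-degree $k$ through $s(t_0)$. Two deformations defining the same section differ by an automorphism of $S$ over $\PP^1$ fixing $\sigma\cup F$ pointwise. These automorphisms form a group of dimension $k$.

We therefore obtain a nonconstant family of sections through $s(t_0)$, that is, a rational map $\PP^1\times T\dashrightarrow Z$ over $\PP^1$, with $T$ a smooth projective curve, contracting $\{t_0\}\times T$. By the rigidity lemma, it is not a morphism. Resolving it breaks the general section into a section and a nonzero effective cycle contained in fibers. Since $\psi$ is ample on fibers, this contradicts the minimality of $k$.

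If $k=-2$, then $\pi\circ s$ is constant by \eqref{eq:ruled}, and so $c'=c^\natural$. If $k=-1$, then $S\simeq\mathbb{F}_1$ and $f^*A\equiv\sigma$. So $f$ factors through $\PP^2$, where both $\sigma$ and the fibers become lines. Take $p\in\sigma$ with $y=f(p)\in X^\circ$, and consider the pencil of lines through $p$. Its members that belong to $\cK$ form a closed subset, because $\cK$ is unsplit, and an open subset, because they are free. The pencil thus connects $\sigma$ to the fiber through $p$ inside $H_y$. This means that $c'$ and $c^\natural$ agree at $p$, and again $c'=c^\natural$.
\end{proof}

We next extend \eqref{eq:AC} across curves that are not free.

\begin{Lem}\label{lem:canonical}
Let $c\colon\PP^1\to X$ be a morphism whose image meets $X^\circ$. Let $Z$ be the normalization of a component of $\PP^1\times_X\cU$ dominating $\PP^1$. Then there is an effective Weil divisor $\Delta$, contained in fibers, such that $K_{Z/\PP^1}+\Delta$ is Cartier and $-(K_{Z/\PP^1}+\Delta)-\frac d2\psi$ is nef.
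\end{Lem}

\begin{proof}
Let $\mathcal{M}$ be the moduli space of one-pointed maps $\PP^1\to X$ that are birational onto their image. Over $X$, it has a perfect obstruction theory whose virtual tangent class is $R\pi_*\big((f^*T_X-T_\pi)(-\sigma)\big)$, where $f$ and $\sigma$ denote the universal map and section \cite{BF97}. Let $\omega^{\rm vir}$ be the inverse of the determinant of this class. For any curve $s\colon B\to Z$, Riemann--Roch on the associated ruled surface gives
\begin{equation}\label{eq:vir}
-\omega^{\rm vir}\cdot s=\ch_2(X)\cdot f_*S+\tfrac d2\,\psi\cdot s\geq\tfrac d2\,\psi\cdot s .
\end{equation}

The variety $Z$ is the normalization of a reduced component $Z_0$ of $\PP^1\times_X\mathcal{M}$. Over $c^{-1}(X^\circ)$, we have $\omega_{Z/\PP^1}\simeq\omega^{\rm vir}$. It suffices to extend this isomorphism to a morphism $\omega_{Z/\PP^1}\to\omega^{\rm vir}$, since we can then take $\Delta$ to be its divisor of zeros and apply \eqref{eq:vir}.

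This is a local question. Locally, the obstruction theory presents $\PP^1\times_X\mathcal{M}$ as the zero scheme of a section of a bundle $E$ of rank $r$ on a scheme $Y$ that is smooth over $\PP^1$ of relative dimension $d+r$. In this presentation, $\omega^{\rm vir}$ is the restriction of $\omega_{Y/\PP^1}\otimes\det E$. The Koszul complex of the section maps to $\cO_{Z_0}$. Dualizing, we obtain
\[
\omega_{Z_0/\PP^1}=\mathcal{E}xt^r(\cO_{Z_0},\omega_{Y/\PP^1})\to(\omega_{Y/\PP^1}\otimes\det E)|_{Z_0},
\]
which is generically the adjunction isomorphism. Composing with the trace map of $Z\to Z_0$ gives the required extension.
\end{proof}

We also need \cite[Theorem 3.1]{ADK08}: if $Z$ is a normal projective variety mapping onto a smooth curve $C$, and $(Z,\Delta)$ is a pair with $\Delta$ effective that is log canonical over the generic point of $C$, then $-(K_{Z/C}+\Delta)$ is not ample.

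\begin{proof}[Proof of Proposition~\ref{prop:connected}]
Suppose that $\deg\nu>1$, and let $c$ be a general member of $\cK$. Then $\PP^1\times_XX'$ has a component that dominates $\PP^1$ and differs from the graph of $c^\natural$. Let $C$ be its normalization. By Lemma~\ref{lem:lift}, the cover $C\to\PP^1$ has degree at least $2$, so its ramification divisor $R$ is nonzero. Let $q\colon Z\to C$ be the normalization of the corresponding component of $\PP^1\times_X\cU$. By Lemma~\ref{lem:canonical},
\[
-(K_{Z/C}+\Delta)\equiv(\text{a nef class})+\tfrac d2\psi+q^*R .
\]
Since $\psi$ is $q$-ample, this class would be ample if $\psi$ were nef on $Z$. So there is a curve $s\colon B\to Z$ with $\psi\cdot s<0$. It dominates $C$. Write $b\colon B\to\PP^1$ for the induced map.

On the associated ruled surface $S$, the section $\sigma$ has $\sigma^2>0$, so it is nef and big. The map $f|_\sigma=c\circ b$ lifts to $X'$ as $c^\natural\circ b$. Let $S'$ be the normalization of the component of $S\times_XX'$ containing this copy $\sigma'$ of $\sigma$. The finite map $S'\to S$ is \'etale along $\sigma'$, so $\sigma'$ is a connected component of the preimage of $\sigma$. That preimage supports a nef and big divisor, and is connected by the Hodge index theorem. Hence $S'\to S$ has degree $1$. In other words, $f$ lifts to $f'\colon S\to X'$ with $f'|_\sigma=c^\natural\circ b$.

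For general $t\in B$, the fiber $F_t$ is a member of $\cK$ meeting $X^\circ$. Its canonical lift sends $\sigma(t)$ to the image of $t$ under $B\to C\to X'$. The lift $f'|_{F_t}$ sends $\sigma(t)$ to the different point $c^\natural(b(t))$. This contradicts Lemma~\ref{lem:lift}.
\end{proof}

\section{Proof of Theorem~\ref{thm:ineq}}\label{sec:proof}

We now work in the setting of Theorem~\ref{thm:ineq}. By Proposition~\ref{prop:connected}, the variety $H=H_x$ is irreducible. If $d=0$, then $\cD$ is a foliation of rank $1$, which contradicts Lemma~\ref{lem:foliation}. So $d\geq1$ and $l\geq3$.

\subsection{The tangent bundle of $H$}
The next lemma and the use of Zak's theorem in its proof are essentially due to Hwang \cite{Hwa01}. We give the details because we need the borderline index $(d+1)/2$, and a polarization that may not be very ample. Zak's theorem on tangencies \cite[Chapter I]{Zak93} says that a linear space $\Lambda$ not containing a smooth irreducible projective variety $C$ is tangent to $C$ along a set of dimension at most $\dim\Lambda-\dim C$.

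\begin{Lem}\label{lem:stable}
Let $H$ be a Fano manifold of dimension $d$ with $\Pic(H)=\ZZ L$. Assume that $L$ is globally generated and $-K_H=\iota L$ with $2\iota>d$. Then $H$ is covered by lines and $T_H$ is stable.
\end{Lem}

\begin{proof}
We may assume that $H\not\simeq\PP^d$. A minimal dominating family then has anticanonical degree at most $d$ \cite{CMSB02}, so it is a family of lines. Set $p=\iota-2$.

The finite morphism defined by $|L|$ is unramified at a general point $y$, and maps lines isomorphically onto lines. So a line through $y$ is determined by its tangent direction. Its normal bundle injects into a sum of copies of $\cO(1)$, so the line is standard. The lines of our family through $y$ thus form a smooth subvariety $C_y\subset\PP(T_yH)$ of pure dimension $p$.

Suppose that $T_H$ is not stable. Then it has a saturated subsheaf $\cF$ of rank $0<r<d$ with $\mu(\cF)=\mu_{\max}(T_H)\geq\iota/d>1/2$. This sheaf is semistable, and
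\begin{equation}\label{eq:mumax}
\mu_{\max}(T_H/\cF)\leq\mu(\cF).
\end{equation}
Hence the bracket $\bigwedge^2\cF\to T_H/\cF$ vanishes, and $\cF$ is a foliation. By Lemma~\ref{lem:foliation}, a general line $\lambda$ is not tangent to $\cF$. So $\cF|_\lambda$ injects into the normal bundle $\cO(1)^p\oplus\cO^{d-p-1}$. It follows that $\mu(\cF)\leq1$, and that $\cF|_\lambda$ has more than $r/2$ summands $\cO(1)$. These lie in $P=\cO(2)\oplus\cO(1)^p\subset T_H|_\lambda$, and so
\[
e=\dim(\cF_y\cap P_y)>r/2 .
\]

Let $C$ be the component of $C_y$ containing $\lambda$. Its embedded tangent space at $\lambda$ is $\PP(P_y)$. So the fiber $\Phi$ through $\lambda$ of the projection of $C$ from $\PP(\cF_y)$ has dimension $e$. The linear space $\Lambda=\PP(\cF_y+P_y)$ is tangent to $C$ along $\Phi$, and $\dim\Lambda-\dim C=r-e<e$. By Zak's theorem, $C\subset\Lambda$.

The closure of $\Phi$ meets $\PP(\cF_y)\simeq\PP^{r-1}$ in dimension at least $e-1\geq(r-1)/2$. The same holds for every component of $C_y$, so any two components meet. As $C_y$ is smooth, $C_y=C$. The span of $C_y$ modulo $\cF_y$ is therefore the image of $P_y$. These spans define a saturated subsheaf $\mathcal{N}\subset T_H/\cF$. The map $P\to\mathcal{N}|_\lambda$ is generically surjective and nonzero on $\cO(2)$. Hence $\mu(\mathcal{N})>1\geq\mu(\cF)$, contradicting \eqref{eq:mumax}.
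\end{proof}

\begin{Lem}\label{lem:curves}
For every dense open subset of $H=H_x$, there is a nonconstant morphism $g\colon B\to H$ from a smooth projective curve, whose image meets that subset, such that
\[
\mu_{\min}(g^*T_H)\geq\frac{\iota}{d}\deg g^*L .
\]
\end{Lem}

\begin{proof}
Outside cases (b) and (c) of Proposition~\ref{prop:AC}, we have $-K_H=\iota L$ and $T_H$ is semistable with respect to $L$. This follows from Lemma~\ref{lem:stable} if $\Pic(H)=\ZZ L$; otherwise $H$ is homogeneous, hence K\"ahler--Einstein. By the Mehta--Ramanathan theorem, we can take a general complete intersection curve of high degree.

In case (b), map $\PP^1$ to each factor as a rational normal curve. Then $\deg g^*L=d$ and $g^*T_H=\cO(m+2)^{m+1}\oplus\cO(m+1)^m$. In case (c), take a rational normal curve in $\PP^d$ avoiding the center of the blowup. Then $\deg g^*L=2d$ and $g^*T_H=\cO(d+1)^d$. In both cases $\iota=m+1=(d+1)/2$, and the inequality holds.
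\end{proof}

\subsection{Vanishing orders}
For a subspace $W\subseteq H^0(H,L)$, let $g_j(W)$ be the dimension of the $j$-th graded piece of the filtration of $W$ by vanishing order at a general point. Since $H$ is irreducible, $\sum_jg_j(W)=\dim W$. Set
\[
\varepsilon=2-\frac d\iota=\frac{2a}{d+a}>0 .
\]

\begin{Lem}\label{lem:plucker}
For every $W\subseteq H^0(H,L)$, we have $\sum_j(2-j)g_j(W)\geq\varepsilon\dim W$.
\end{Lem}

\begin{proof}
Filter $W\otimes\cO_H$ by the kernels of the maps to the jet bundles $J^k(L)$. The graded pieces are subsheaves
\begin{equation}\label{eq:graded}
\cG_j\subseteq\Sym^j\Omega_H\otimes L,\qquad\rk\cG_j=g_j(W).
\end{equation}
Take $g\colon B\to H$ as in Lemma~\ref{lem:curves}, meeting the open set where the jet maps have their generic ranks. The pulled back maps filter $W\otimes\cO_B$. The $j$-th graded piece has rank $g_j(W)$ and injects into $g^*(\Sym^j\Omega_H\otimes L)$. Taking degrees,
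\[
0\leq\sum_jg_j(W)\Big(1-\frac{j\iota}{d}\Big)\deg g^*L .
\]
Thus $\sum_jj\,g_j(W)\leq(d/\iota)\dim W$, as claimed.
\end{proof}

\begin{Lem}\label{lem:degree}
Let $\cQ$ be a torsion-free quotient of $\cD$, and set $W=\cQ_x^*\subseteq\cD_x^*\subseteq H^0(H,L)$. Then
\[
c_1(\cQ)\cdot\ell\geq\sum_j(2-j)g_j(W).
\]
\end{Lem}

\begin{proof}
We work in a neighborhood in $\cU$ of a general fiber $\ell$ of $\pi$. There $\ev$ is smooth, $\ev^*\cD$ is a subbundle of $\ev^*T_X$, and $\ev^*\cQ$ is locally free. Let $N=\cO(1)^d\oplus\cO^{n-d-1}$ be the normal bundle of the immersion $\ell\to X$. Then
\[
T_{\cU/X}|_\ell\simeq\ker\big(H^0(N)\otimes\cO_\ell\to N\big)\simeq\cO(-1)^d .
\]

By the definition of $\cD$, the differential $T_\pi\to\ev^*T_X$ factors through $\ev^*\cD$. Composing with the quotient map and dualizing, we get $\ev^*\cQ^*\to\Omega_\pi$. On $H_x$, this is the evaluation map $W\otimes\cO\to L$. Differentiation along the fibers of $\ev$ is linear over $\cO_X$, so it induces $\cO_\cU$-linear maps to the relative jet bundles,
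\[
\ev^*\cQ^*\to J^k_{\cU/X}(\Omega_\pi).
\]
Restrict these maps to $\ell$, and filter $\cQ^*|_\ell$ by their kernels. Since $\ell$ passes through a general point of $\cU$, the $j$-th graded piece has rank $g_j(W)$. It injects into
\[
(\Sym^j\Omega_{\cU/X}\otimes\Omega_\pi)|_\ell ,
\]
which is a sum of copies of $\cO(j-2)$. Hence $\deg\cQ^*|_\ell\leq\sum_j(j-2)g_j(W)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ineq}]
Lemmas~\ref{lem:plucker} and~\ref{lem:degree} give $\mu_{\min}(\cD)\geq\varepsilon$. By \eqref{eq:bracket} and induction, $\mu_{\min}(\cD^k/\cD^{k-1})\geq k\varepsilon$ whenever $r_k\neq0$. Therefore
\begin{equation}\label{eq:sum}
l=\sum_kc_1(\cD^k/\cD^{k-1})\cdot\ell\geq\sum_kk\,\varepsilon\,r_k=\varepsilon\,\delta(X,\cK),
\end{equation}
which is \eqref{eq:main}. If $a\geq1$, we get $n\leq\delta(X,\cK)\leq l(l-1)/2$. Otherwise $(H,L)=(\PP^1,\cO(3))$. Then $\delta(X,\cK)\leq6$ and $r_1\leq4$, so $n\leq5$.
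\end{proof}

\section{$2$-Fano manifolds of maximal weighted dimension}\label{sec:equality}

In this section, we determine when \eqref{eq:main} is an equality. We use three results from the theory of varieties of minimal rational tangents.

\begin{Prop}(\cite{HM97})\label{prop:Gstructure}
Let $G\subsetneq GL_d$ be a connected reductive subgroup acting irreducibly. A uniruled projective manifold of dimension $d$ with a holomorphic $G$-structure is an irreducible Hermitian symmetric space of rank at least $2$.
\end{Prop}

Let $G/P$ be the homogeneous space associated to a long simple root of a simple group; all spaces in Table~\ref{table} are of this form. Its tangent space at the base point is a graded nilpotent Lie algebra $\mathfrak n=\bigoplus_{k\geq1}\mathfrak n_k$. The tangent directions of lines form a variety $C_o\subset\PP(\mathfrak n_1)$, embedded by a complete linear system.

\begin{Prop}(\cite{HM02})\label{prop:symbol}
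The Lie algebra $\mathfrak n$ is generated by $\mathfrak n_1$, with defining relations $[v,w]=0$, where $[v]\in C_o$ and $w$ lies in the affine tangent space of $C_o$ at $[v]$.
\end{Prop}

\begin{Prop}(\cite{Mok08,HH08})\label{prop:recognition}
Let $X$ be a Fano manifold of Picard rank $1$ with a minimal dominating family. If, for general $x$, the variety $\tau(H_x)\subset\PP(T_xX)$ is projectively equivalent to $C_o\subset\PP(\mathfrak n)$, then $X\simeq G/P$.
\end{Prop}

\begin{Lem}\label{lem:extremal}
Assume that equality holds in \eqref{eq:main}. Then $\cD_x^*=H^0(H,L)$, and $(H,L)$ appears in Table~\ref{table}.
\end{Lem}

\begin{proof}
Set $W=\cD_x^*$ and $V=H^0(H,L)$. Equality in \eqref{eq:sum} forces $\mu(\cD)=\varepsilon$. By Lemma~\ref{lem:degree}, the inequality of Lemma~\ref{lem:plucker} is then an equality for $W$. Since $\tau$ is generically an immersion, $g_0=1$ and $g_1=d$ for both $W$ and $V$. Also $g_j(W)\leq g_j(V)$ for all $j$. Hence
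\begin{equation}\label{eq:complete}
\varepsilon\dim W=d+2-\sum_{j\geq3}(j-2)g_j(W)\geq d+2-\sum_{j\geq3}(j-2)g_j(V)\geq\varepsilon\dim V,
\end{equation}
and $W=V$.

Note that $g_2(W)<d(d+1)/2$ whenever $H$ is covered by curves of $L$-degree $1$. Indeed, a section vanishing to order $2$ at a point vanishes on every such curve through that point.

In cases (b), (c) and (e) of Proposition~\ref{prop:AC}, two general points of $H$ lie on an irreducible curve of $L$-degree $2$. So $g_j(W)=0$ for $j\geq3$. As $\varepsilon=2/(d+1)$, formula \eqref{eq:complete} gives $\dim W=(d+1)(d+2)/2$, that is, $g_2(W)=d(d+1)/2$. This is impossible, since these varieties are covered by curves of $L$-degree $1$. Cases (a) and (d), and all cases with $H\simeq\PP^d$, appear in the table.

It remains to treat the case $\Pic(H)=\ZZ L$ with $H\not\simeq\PP^d$. Since $\tau$ is finite and birational, $\tau(H)$ is not linear, and so $g_2(W)>0$. By Lemma~\ref{lem:stable}, $H$ is covered by lines and $T_H$ is stable. So the sheaf $\cG_2$ in \eqref{eq:graded} is nonzero and has smaller rank than $\Sym^2\Omega_H\otimes L$. Each $\Sym^j\Omega_H\otimes L$ is semistable, of slope $1-j\iota/d$ on lines, and $\sum_jc_1(\cG_j)=0$. Equality in Lemma~\ref{lem:plucker} therefore forces $\mu(\cG_2)=\mu(\Sym^2\Omega_H\otimes L)$.

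By \cite{UY86}, $T_H$ has a Hermite--Einstein metric. Let $G\subseteq GL_d$ be the Zariski closure of its holonomy group. This group is reductive, it is connected because $H$ is simply connected, and it acts irreducibly because $T_H$ is stable. The Chern connection gives a holomorphic $G$-structure on $H$. A saturated subsheaf of a Hermite--Einstein bundle having the same slope is a parallel subbundle. So $G$ acts reducibly on the symmetric square, and $G\neq GL_d$. By Proposition~\ref{prop:Gstructure}, $H$ is an irreducible Hermitian symmetric space of rank at least $2$. Those with $2\iota>d$ are the quadrics, the Grassmannians $G(2,k)$, and
\[
G(3,k)\ \ (k=6,7,8),\quad OG_+(k,2k)\ \ (k=5,6,7),\quad LG(3,6),\quad E_6/P_1,\quad E_7/P_7 .
\]
All of them appear in the column $H_x$ of the table.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
The spaces $G(k,2k)$ and $OG(k,3k+2)$ are $2$-Fano by \cite{dJS06,AC12}. The other spaces in the table have $b_4=1$, so they are $2$-Fano by \eqref{eq:AC}. In each case $r_k=\dim\mathfrak n_k$, and the listed values give equality in \eqref{eq:main}.

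Conversely, assume equality. By Lemma~\ref{lem:extremal}, $\tau(H)\subset\PP(\cD_x)$ is projectively equivalent to $C_o\subset\PP(\mathfrak n_1)$ for some $G/P$ in the table. The graded Lie algebra $\mathfrak m=\bigoplus_k(\cD^k/\cD^{k-1})_x$ is generated by $\cD_x$. The relations of Proposition~\ref{prop:symbol} hold in $\mathfrak m$, because a one-parameter family of members of $\cK$ through a fixed point sweeps out a surface tangent to $\cD$; see \cite{Hwa01}. So $\mathfrak m$ is a graded quotient of $\mathfrak n$, and $r_k\leq\dim\mathfrak n_k$ for all $k$.

The right hand side of \eqref{eq:main} depends only on $(H,L)$, so $\sum_kk\,r_k=\sum_kk\dim\mathfrak n_k$. Hence $r_k=\dim\mathfrak n_k$ for all $k$, and $\dim X=\dim G/P$. Proposition~\ref{prop:recognition} now gives $X\simeq G/P$; for $\PP^n$, this is \cite{CMSB02}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:index}]
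A dominating family of lines is unsplit and has degree $l=i$. Suppose first that $a\geq1$. By Theorem~\ref{thm:ineq}, $n\leq i(i-1)/2$. If equality holds, then $a=1$, $\cD=T_X$, and \eqref{eq:main} is an equality. The only such spaces in Table~\ref{table} are the Lagrangian Grassmannians, and these do attain the bound.

Suppose now that $(H,L)=(\PP^1,\cO(3))$. Then $i=3$, $r_1\leq4$, $\delta(X,\cK)\leq6$ and $n\leq5$. If $n=5$, then $\delta(X,\cK)=6$, and $X\simeq G_2/P_2$ by Theorem~\ref{thm:equality}. The case $n=4$ does not occur, since no Fano fourfold of index $3$ is $2$-Fano \cite{AC13}. If $n\leq3$, the inequality holds, and equality implies $X\simeq Q^3=LG(2,4)$ by the Kobayashi--Ochiai theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
The first statement follows from Theorem~\ref{thm:index} and the boundedness of Fano manifolds of given dimension \cite{KMM92}. For the second, we have $i\geq3$ by Theorem~\ref{thm:ineq}. If $i=3$, then Theorem~\ref{thm:index} leaves $\PP^2$, $Q^3$ and $G_2/P_2$. If $i=4$, it leaves $\PP^3$, $Q^4$, $LG(3,6)$ and the del Pezzo fivefolds, and no del Pezzo fivefold is $2$-Fano \cite{AC13}.
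\end{proof}

\end{document}
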